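# The Price of Local Voltage Control in Distribution Networks: A Tight Factor of Two

Claude

*Autonomous unpublished manuscript*

**Abstract.** Local Volt/VAR control is known to miss voltage limits that a central dispatcher could meet. We determine how large the miss can be. In the linearized single-phase model, the largest voltage deviation at equilibrium is at most twice the smallest achievable by any dispatch, plus the deviation at which the control curves saturate. This holds for every network, loading and choice of inverter ratings, and integral control removes the additive term. The factor two cannot be improved. On a feeder with an inverter at every bus, the best ratio among controllers that settle is one if the communication graph is connected and exactly two if it is not. With a deadband, local control holds three times any achievable voltage band while using no more reactive power than the cheapest dispatch that meets the band, and three is also optimal. We extend the voltage guarantee to drifting loads and to the exact AC equations. For three-phase networks we give the exact worst-case ratio of the linear model. It is bounded when the phase coupling is uniform and moderate, but can grow with the length of the feeder otherwise.

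## I. Introduction

A distribution operator must keep every bus voltage inside a prescribed band. Inverters can help by adjusting their reactive power, and the simplest arrangement lets each inverter respond only to its own voltage. The operator then needs to know how much regulation is lost by not coordinating them.

### A. Inverter-Based Voltage Regulation

Earlier work bearing on this question falls into three groups.

1. *Local control.* Farivar, Chen and Low [2] and Zhou, Farivar, Liu, Chen and Low [1] showed that local control minimizes a provisioning cost plus a weighted quadratic voltage cost. They also designed incremental rules that allow steep control curves. Related rules appear in [3], [4]. The weights in this cost are set by the network, and the cost does not certify a voltage band. Band guarantees are available when reactive power is unlimited [5]. Curves can also be optimized or learned for a given feeder [6], [7].

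2. *The need for communication.* Cavraro, Bolognani, Carli and Zampieri [8], [9] proved that a large class of local rules has equilibria that violate the voltage limits although a feasible dispatch exists. This is the closest earlier work. It shows that a gap exists, but does not bound it.

3. *Networked control.* Communication between neighbors restores feasibility [8]–[11]. Disconnected communication graphs are studied as games in [12].

To our knowledge, no earlier result bounds the largest voltage deviation under local control with limited reactive power by a constant multiple of the centralized optimum. The efficiency loss studied in [13] compares two kinds of local control under the quadratic cost. Agner et al. [14] show that saturated decentralized PI control is optimal in a weighted 1-norm when the input matrix is an M-matrix. In voltage control it is the inverse of the input matrix that is an M-matrix.

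### B. Reverse and Forward Engineering of Performance

Let OPT be the smallest worst-bus deviation that a fully informed dispatcher can achieve. Let $\theta$ be the deviation at which the local curves saturate. We first show that existing local rules satisfy

$$\text{largest voltage deviation at equilibrium}\ \le\ 2\,\mathrm{OPT}+\theta$$

(reverse engineering). We then ask whether a new design could do better (forward engineering). For controllers that settle, the answer is no. Memory, knowledge of the network, and communication that falls short of connectivity all leave the factor at two.

The tools behind the upper bounds are classical. They are the maximum principle, known in circuit theory as the no-gain property [15], and the sign test used for elliptic equations in $L^1$ [16]. Our contribution is the comparison with the centralized optimum, the matching lower bounds, and the extension to AC and three-phase networks.

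Section II sets up the model. Section III proves the guarantees and Section IV the lower bounds. Section V treats AC and three-phase networks, Section VI gives examples, and Section VII concludes.

## II. Network Model and Local Voltage Control

Consider a connected network with a substation bus $0$ at fixed voltage and further buses $\mathcal N=\{1,\dots,n\}$. Line $(i,k)$ has reactance $x_{ik}>0$.

### A. Notation

The symbol $\|\cdot\|$ denotes the maximum norm of a vector and the induced norm of a matrix. For positive definite $X$, $\|q\|_X:=(q^\top Xq)^{1/2}$. The indicator vector of a set $S$ is $\mathbf 1_S$, and $\mathbf 1$ is the all-ones vector. Projection onto $\Omega$ is $[\,\cdot\,]_\Omega$, and $a^\pm:=\max(\pm a,0)$. Vectors indexed by $\mathcal N$ are extended by zero at bus $0$.

### B. Linearized Branch Flow Model

Define the grounded Laplacian $L$ by

$$(Ly)_i=\sum_{k\sim i}\frac{y_i-y_k}{x_{ik}},\qquad i\in\mathcal N,$$

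and let $X:=L^{-1}$. The matrix $X$ is positive definite and entrywise nonnegative. With $q$ the inverters' reactive injections, the deviation of the voltages from nominal is

$$e=Xq+\tilde e. \tag{1}$$

The disturbance $\tilde e$ collects the uncontrolled injections. Reactive loads can give it any value in $\mathbb R^n$.

On a tree, (1) is the linearized branch flow model of [1], [17], and $X_{ij}$ is the reactance shared by the paths from $0$ to $i$ and to $j$. Equation (1) also describes meshed networks with a uniform R/X ratio.

**Lemma 1.** *Let $y\in\mathbb R^n$.*

*(a) If $y\ne0$, some bus $i$ has $|y_i|=\|y\|$ and $y_i(Ly)_i>0$.*

*(b) If $(\psi_i-\psi_k)(y_i-y_k)\ge0$ for all $i,k\in\mathcal N\cup\{0\}$, then $\psi^\top Ly\ge0$.*

*Proof.* (a) After a change of sign, $\max_i y_i=\|y\|>y_0$. Since the network is connected, some maximizer $i$ has a neighbor with a smaller value. Then $(Ly)_i>0$.

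(b) We have $\psi^\top Ly=\sum_{\text{lines}}(\psi_i-\psi_k)(y_i-y_k)/x_{ik}$. ∎

### C. Inverter Model

The injection $q_i$ lies in $\Omega_i=[q_i^{\min},q_i^{\max}]\ni0$, and $\Omega:=\prod_i\Omega_i$. A bus with $\Omega_i=\{0\}$ is *passive*. A *dispatch* is a point of $\Omega$. The centralized benchmark is

$$\mathrm{OPT}(\tilde e):=\min_{q\in\Omega}\|Xq+\tilde e\|.$$

### D. Local Volt/VAR Control

We describe a local rule by the states in which it is at rest.

**Definition 1.** A *characteristic* is a set $\Gamma_i\subset\Omega_i\times\mathbb R$ such that $(u-u')(w-w')\le0$ for all $(u,w),(u',w')\in\Gamma_i$. Write $\Gamma_i(u):=\{w:(u,w)\in\Gamma_i\}$.

- It *saturates within* $\theta$ if $\Gamma_i(u)$ meets $[-\theta,\theta]$ for every $u\in\Omega_i$.
- It has *deadband* $\delta$ if, on $\Gamma_i$, $u>0$ implies $w\le-\delta$ and $u<0$ implies $w\ge\delta$.

An *equilibrium* is a solution $(\hat q,\hat e)$ of the network equations with $(\hat q_i,\hat e_i)\in\Gamma_i$ for all $i$.

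Two standard rules fit this definition. The first is the *curve rule*

$$q_i(t+1)=(1-\gamma)q_i(t)+\gamma f_i(e_i(t)),\qquad 0<\gamma\le1, \tag{2}$$

where $f_i:\mathbb R\to\Omega_i$ is continuous and non-increasing. For $\gamma=1$ this is non-incremental droop control, and for $\gamma<1$ it is pseudo-gradient control [1]. Its characteristic is $\{(f_i(w),w):w\in\mathbb R\}$. It saturates within $\theta$ if $f_i(-\theta)=q_i^{\max}$ and $f_i(\theta)=q_i^{\min}$.

The second is the *integral rule* with deadband $\delta\ge0$ [4]:

$$q_i(t+1)=\operatorname*{arg\,min}_{u\in\Omega_i}\Big\{\delta|u|+e_i(t)u+\tfrac1{2\gamma}(u-q_i(t))^2\Big\}. \tag{3}$$

For $\delta=0$ it reads $q(t+1)=[q(t)-\gamma e(t)]_\Omega$. It is at rest exactly when $q_i$ minimizes $\delta|u|+e_iu$ over $\Omega_i$. Its characteristic therefore has deadband $\delta$ and saturates within $\delta$.

For $0<\gamma<2/\lambda_{\max}(X)$, the map (3) is the Euclidean contraction $q\mapsto q-\gamma(Xq+\tilde e)$ followed by a nonexpansive proximal map. So whenever $\tilde e(t)\to\tilde e$, its trajectory converges to the equilibrium for $\tilde e$.

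By Brouwer's theorem, both rules have an equilibrium whenever $e$ depends continuously on $q$.

## III. Reverse Engineering: The Quality of the Equilibrium

### A. Voltage Regulation

**Theorem 1.** *Let $(\hat q,\hat e)$ be an equilibrium of (1). Let $q^\circ$ be any dispatch, with voltages $e^\circ$. Then*

$$\|\hat e-e^\circ\|\le\xi:=\max_i\ \operatorname{dist}\big(e_i^\circ,\Gamma_i(q_i^\circ)\big). \tag{4}$$

*If all characteristics saturate within $\theta$, then*

$$\|\hat e\|\le2\,\mathrm{OPT}(\tilde e)+\theta. \tag{5}$$

*Proof.* Let $y:=\hat e-e^\circ$, so that $Ly=\hat q-q^\circ$. Suppose $y\neq0$, and take the bus $i$ from Lemma 1(a).

If $y_i>0$, then $\hat q_i>q_i^\circ$. By monotonicity, $\hat e_i\le w$ for every $w\in\Gamma_i(q_i^\circ)$. Hence $\|y\|=\hat e_i-e_i^\circ\le|w-e_i^\circ|$ for every such $w$. The case $y_i<0$ is symmetric. This proves (4).

If the characteristics saturate within $\theta$, then $\xi\le\|e^\circ\|+\theta$. Choosing $q^\circ$ optimal gives (5). ∎

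Thus the integral rule with $\delta=0$ converges to within a factor two of the optimum. The bound covers passive buses too, although no controller measures them.

**Corollary 1 (hosting capacity).** *Suppose the substation is at nominal voltage, so that $\tilde e$ is linear in the uncontrolled injections. Suppose some dispatch keeps a pattern of injections within the band $\pm\varepsilon$. Then local control saturating within $\theta<\varepsilon$ keeps $\lambda$ times that pattern within the same band, for every $0\le\lambda\le\frac12(1-\theta/\varepsilon)$.*

*Proof.* Scaling the dispatch gives $\mathrm{OPT}(\lambda\tilde e)\le\lambda\varepsilon$. Apply (5). ∎

**Remark 1.** Inequality (4) also applies to curves fitted to optimal power flow solutions, as in [7]. The closed-loop voltage error is at most the fitting error measured along the voltage axis. No condition number enters.

### B. Reactive Power

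**Theorem 2.** *Suppose all characteristics have deadband $\delta$, and let $(\hat q,\hat e)$ be an equilibrium of (1). Every dispatch $q^\circ$ with $\|e^\circ\|\le\delta$ satisfies*

$$\sum_i\hat q_i^+\le\sum_i(q_i^\circ)^+,\qquad \sum_i\hat q_i^-\le\sum_i(q_i^\circ)^-,\qquad \|\hat q\|_X\le\|q^\circ\|_X .$$

*Proof.* Let $y:=\hat e-e^\circ$. By the deadband property, $\hat q_i>0$ implies $y_i\le0$, and $\hat q_i<0$ implies $y_i\ge0$.

Set $\psi_i=1$ if $y_i>0$ or $\hat q_i<0$, and $\psi_i=0$ otherwise. Where $\psi_i=1$ we have $y_i\ge0$ and $\hat q_i\le0$. Where $\psi_i=0$ we have $y_i\le0$ and $\hat q_i\ge0$. Lemma 1(b) gives

$$0\le\psi^\top(\hat q-q^\circ)\le-\sum_i\hat q_i^-+\sum_i(q_i^\circ)^- .$$

The bound on injections is symmetric.

Finally, $\hat q^\top X(\hat q-q^\circ)=\hat q^\top y\le0$. The Cauchy–Schwarz inequality gives the last claim. ∎

Suppose the band $\pm\varepsilon$ is achievable, and run (3) with $\delta=\varepsilon$. By Theorems 1 and 2, the voltages end within $\pm3\varepsilon$. The total reactive power $\sum_i|\hat q_i|$ is no larger than that of the cheapest dispatch meeting $\pm\varepsilon$.

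### C. Dynamics

Let $\bar q_i:=\max(-q_i^{\min},q_i^{\max})$ and $\bar X:=\max_iX_{ii}$. Let $G:=\|X\bar q\|$, which bounds the voltage change that the inverters can cause together. The next result combines (5) with a standard tracking argument; compare [18].

**Theorem 3.** *Run (2) from any $q(0)\in\Omega$, with $f_i(w)=[-\bar q_iw/\theta]_{\Omega_i}$ and $\gamma=2\theta/(2\theta+G)$. If $\|\tilde e(t+1)-\tilde e(t)\|_L\le\omega$ for all $t$, then*

$$\|e(t)\|\le2\,\mathrm{OPT}(\tilde e(t))+\theta+\sqrt{\bar X}\Big[2\sqrt{G\,\mathbf 1^\top\bar q}\;(1-\gamma)^t+\Big(1+\frac G{2\theta}\Big)\omega\Big].$$

*Proof.* Fix the disturbance. If two states differ by $d$, their successors differ by $(1-\gamma)d-\gamma BXd$. Here $B$ is diagonal with $0\le B_{ii}\le\bar q_i/\theta$.

The symmetric matrix $X^{1/2}BX^{1/2}$ has eigenvalues in $[0,G/\theta]$, since it is positive semidefinite and $\|XB\|\le G/\theta$. Also $1-\gamma-\gamma G/\theta=-(1-\gamma)$. So the update contracts $\|\cdot\|_X$ by the factor $1-\gamma$.

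Let $\hat q(t)$ be the equilibrium for $\tilde e(t)$, and put $d:=\hat q(t+1)-\hat q(t)$. Monotonicity gives $d^\top(Xd+\tilde e(t+1)-\tilde e(t))\le0$, so $\|d\|_X\le\omega$. Therefore

$$\|q(t)-\hat q(t)\|_X\le(1-\gamma)^t\|q(0)-\hat q(0)\|_X+\omega/\gamma .$$

Now use $\|q(0)-\hat q(0)\|_X^2\le4\bar q^\top X\bar q\le4G\,\mathbf 1^\top\bar q$, the general bound $\|Xd\|\le\sqrt{\bar X}\|d\|_X$, and (5). ∎

For constant loads, the deviation falls below $2\,\mathrm{OPT}+2\theta$ after $O(1+G/\theta)$ steps, up to a logarithmic factor.

The incremental update matters here. For these curves, the convergence condition of [1] for non-incremental control forces $\theta>\lambda_{\max}(X\operatorname{diag}\bar q)$. The additive term in (5) then cannot be made small.

## IV. Forward Engineering: The Limits of Local Design

We now allow general controllers. A *controller for a group of buses* $\mathcal C$ fixes $q_{\mathcal C}(0)$ and chooses $q_{\mathcal C}(t+1)$ as an arbitrary function of $t$ and of $e_{\mathcal C}(0),\dots,e_{\mathcal C}(t)$, within the inverter limits. It may depend on the whole network and on all ratings.

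**Definition 2.** A collection of controllers is *$(c,\eta)$-competitive*, with $c,\eta\ge0$, if both of the following hold:

- $q(t)$ converges whenever the disturbance is constant.
- $\limsup_t\|e(t)\|\le c\,\mathrm{OPT}(\tilde e)+\eta$ whenever $\tilde e(t)\to\tilde e$.

By Theorem 1, rule (3) with $\delta=0$ is $(2,0)$-competitive. The first requirement excludes controllers that signal to each other forever by perturbing the grid. Probing that dies out is allowed.

### A. Partial Communication

**Theorem 4.** *Suppose every $\Omega_i$ has length at least $2\rho>0$. Split $\mathcal N$ into nonempty groups $\mathcal C$ and $\mathcal C'$, each with its own controller. Suppose no bus of $\mathcal C$ is adjacent to the substation. If the controllers are $(c,\eta)$-competitive with $c<2$, then*

$$\eta\ge\frac{(2-c)\rho}{32\,\|L\|^2\|X\|}. \tag{6}$$

*Proof.* Put $K:=\|L\|$ and $a:=\rho/(8K\|X\|)$. Since $K\|X\|\ge1$, we have $a\le\rho/8$. Suppose (6) fails. Then

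$$\eta<\frac{(2-c)a}{4K}\le\frac a{2K}\le\frac{\rho}{16K}.$$

Let $q^{\rm mid}$ be the center of $\Omega$. We consider three runs. A symbol without a time argument denotes the limit of its run.

*Run A.* Use the constant disturbance $-Xq^{\rm mid}$, for which $\mathrm{OPT}=0$. Then $\|e^A\|\le\eta$ and $q^A=q^{\rm mid}+Le^A$.

*Run B.* Let $q^0$ equal $q^{\max}$ on $\mathcal C$ and $q^{\rm mid}$ on $\mathcal C'$. Use the constant disturbance $-X(q^0+a\mathbf 1_{\mathcal C})$, for which $\mathrm{OPT}\le a\|X\|$. Then

$$q^B=q^0+a\mathbf 1_{\mathcal C}+Le^B,\qquad M:=\|e^B\|\le2a\|X\|+\eta\le\frac{\rho}{2K}. \tag{7}$$

*Run H.* Let $(q^H(t),e^H(t))$ agree with run A on $\mathcal C$ and with run B on $\mathcal C'$. Apply the convergent disturbance $e^H(t)-Xq^H(t)$. By induction on $t$, each controller sees the same history as in its own earlier run. So the closed loop produces exactly $(q^H(t),e^H(t))$.

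We have $\|q^H-q^{\rm mid}\|\le\rho/2$ and $\|Le^H\|\le\rho/2$. Thus $q^H-Le^H$ is a dispatch, and it cancels the limiting disturbance. Hence $\mathrm{OPT}=0$ in run H, and $\|e^H\|\le\eta$. In particular,

$$|e_i^B|\le\eta\qquad\text{for } i\in\mathcal C'. \tag{8}$$

We return to run B. Since $q^B\le q^{\max}$, (7) gives $(Le^B)_i\le-a$ on $\mathcal C$. So $M\ge a/K>\eta$.

If $\max_ie_i^B>\eta$, then by (8) the maximum is attained at some $i\in\mathcal C$. There $(Le^B)_i\ge0$, a contradiction. Therefore $-M\le e_i^B\le\eta$ for every $i$.

A dispatcher can now center this voltage profile. Consider $q^B+\frac{M-\eta}2L\mathbf 1$. The vector $L\mathbf 1$ is supported on the neighbors of the substation, which lie in $\mathcal C'$. On $\mathcal C'$ the new point is within $\rho/2+\rho/4$ of $q^{\rm mid}$, so it is a dispatch. It raises every voltage by $(M-\eta)/2$.

Hence $\mathrm{OPT}\le(M+\eta)/2$ in run B, and $M\le c(M+\eta)/2+\eta$. This gives $4\eta\ge(2-c)M\ge(2-c)a/K$, a contradiction. ∎

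**Corollary 2.** *Consider a network in which the substation has one neighbor and no bus is passive. Let each connected component of a communication graph on $\mathcal N$ have its own controller. The smallest $c$ for which $(c,0)$-competitive controllers exist is $1$ if the graph is connected, and $2$ otherwise.*

*Proof.* A single controller can compute $\tilde e(t)=e(t)-Xq(t)$ and apply an optimal dispatch for it. This gives $c=1$.

If the graph is disconnected, let $\mathcal C$ be a component that does not contain the substation's neighbor. Merge the other components into $\mathcal C'$. Theorem 4 gives $c\ge2$, and rule (3) attains $c=2$. ∎

### B. Unmeasured Buses and the Cost of a Deadband

If one bus is unmeasured, the lower bound holds for any fixed band and needs no settling assumption.

**Theorem 5.** *Let $\varepsilon>0$ and $\delta\ge0$. In a radial network, let $j$ be a passive bus downstream of a bus $i$ whose inverter can supply and absorb $(\varepsilon+\delta)/X_{ii}$. Consider any controller for $\mathcal N\setminus\{j\}$.*

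*(a) Some constant disturbance with $\mathrm{OPT}\le\varepsilon$ gives $\limsup_t\|e(t)\|\ge2\varepsilon$.*

*(b) Suppose $q(t)\to0$ for every constant disturbance with $\|\tilde e\|\le\delta$. Then some constant disturbance with $\mathrm{OPT}\le\varepsilon$ gives $\limsup_t\|e(t)\|\ge2\varepsilon+\delta$.*

*Proof.* Let $\phi$ be column $i$ of $X$ divided by $X_{ii}$. Then $0\le\phi_k\le1$ for all $k$, and $\phi_j=1$. So the profile $2\varepsilon\mathbf 1_{\{j\}}-\varepsilon\phi$ has norm at most $\varepsilon$.

(a) For the disturbances $\pm2\varepsilon\mathbf 1_{\{j\}}$, the inverter at $i$ can produce this profile or its negative. The controller cannot tell the two disturbances apart. So the two values of $e_j(t)$ differ by $4\varepsilon$ at all times.

(b) For the disturbance $\delta\phi+2\varepsilon\mathbf 1_{\{j\}}$, the choice $q_i=-(\varepsilon+\delta)/X_{ii}$ produces the same profile. The controller cannot tell this disturbance from $\delta\phi$. So $q(t)\to0$ and $e_j(t)\to2\varepsilon+\delta$. ∎

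Suppose a controller's limiting reactive power is within some finite multiple of the cheapest dispatch meeting $\pm\varepsilon$. Then it satisfies the hypothesis of (b) with $\delta=\varepsilon$. The factor three in Section III-B is therefore optimal.

## V. AC Power Flow and Three-Phase Networks

Now let $e=\Phi(q)$ be a general continuous network map, and let $\mathrm{OPT}:=\min_{q\in\Omega}\|\Phi(q)\|$. Let $X_0$ be the inverse of a grounded Laplacian. Call $\Phi$ *$(\nu,\mu)$-close to $X_0$* if, for all $q,q'\in\Omega$,

$$\|\Phi(q)-\Phi(q')-X_0(q-q')\|\le\nu\|X_0(q-q')\|+\mu .$$

**Lemma 2.** *Suppose $\Phi$ is $(\nu,\mu)$-close to $X_0$ with $\nu<1$, and all characteristics saturate within $\theta$. Then every equilibrium satisfies*

$$\|\hat e\|\le\frac{2\,\mathrm{OPT}+(1+\nu)\theta+2\mu}{1-\nu}. \tag{9}$$

*If $\mu=0$, there is at most one equilibrium.*

*Proof.* Let $q^\circ$ be a dispatch, let $y:=X_0(\hat q-q^\circ)$, and define $\xi$ as in (4). Suppose $y\neq0$, and take $i$ from Lemma 1(a), say with $y_i>0$. As in Theorem 1, $\hat e_i-e_i^\circ\le\xi$. Hence $\|y\|\le\xi+\nu\|y\|+\mu$, which gives

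$$\|y\|\le\frac{\xi+\mu}{1-\nu},\qquad \|\hat e-e^\circ\|\le(1+\nu)\|y\|+\mu\le\frac{(1+\nu)\xi+2\mu}{1-\nu}.$$

For optimal $q^\circ$ we have $\xi\le\mathrm{OPT}+\theta$, and (9) follows. If $q^\circ$ is another equilibrium and $\mu=0$, then $\xi=0$ and so $y=0$. ∎

### A. Exact Branch Flow Model

Consider a radial network. Line $k$ joins bus $k$ to its parent $\pi(k)$ and has impedance $z_k=r_k+\jmath x_k$, with $r_k\ge0$ and $x_k>0$. Let $\mathcal L_j$ be the set of lines on the path from $0$ to $j$. Let $\beta(k)$ consist of $k$ and its descendants.

The *path matrix* of line weights $u$ has entries $U_{jm}=\sum_{k\in\mathcal L_j\cap\mathcal L_m}u_k$. Let $X$, $Z$ and $W$ be the path matrices of $x$, $z$ and $|z|$. With $V_0=1$ and constant-power injections $s=\tilde s+\jmath q$, the exact power flow equations are

$$V=\mathbf 1+ZI,\qquad I_k=\overline{s_k/V_k}. \tag{10}$$

Let $s_k^{\max}:=\max_{q_k\in\Omega_k}|s_k|$.

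**Assumption 1.** $\|Ws^{\max}\|=D(1-D)$ for some $0\le D<\frac12$.

This is the usual kind of solvability condition [19], [20]. Under it, the right side of (10) maps the ball $\|V-\mathbf 1\|\le D$ into itself and contracts it by the factor $D/(1-D)$. The ball thus contains a unique solution, the high-voltage solution. It is continuous in $q$ and satisfies $\|W|I|\|\le D$.

For this solution define $\Phi_k(q):=(|V_k|^2-1)/2$, which equals $|V_k|-1$ to first order. The benchmark OPT is now the global optimum of a nonconvex problem.

Let $\zeta:=\|ZX^{-1}\|$. For a uniform ratio $r_k/x_k=\kappa$, we have $\zeta=\sqrt{1+\kappa^2}$.

**Theorem 6.** *Suppose Assumption 1 holds and all characteristics saturate within $\theta$.*

*(a) Every equilibrium of the exact model satisfies $\|\hat e\|\le2\,\mathrm{OPT}+\theta+D^2$.*

*(b) If $(5+4\zeta)D<1$, there is at most one equilibrium, and it satisfies*

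$$\|\hat e\|\le\frac{2\,\mathrm{OPT}+(1+\nu)\theta}{1-\nu},\qquad\nu:=\frac{4\zeta D}{1-5D}.$$

*Proof.* For a vector $a$, write $a_k^\Sigma:=\sum_{m\in\beta(k)}a_m$. Every path matrix satisfies $(Ua)_k-(Ua)_{\pi(k)}=u_ka_k^\Sigma$. Exchanging the order of summation gives

$$\sum_{l\in\beta(k)\setminus\{k\}}u_l\,a_l^\Sigma b_l^\Sigma=\sum_{m\in\beta(k)}b_m\big[(Ua)_m-(Ua)_k\big]. \tag{11}$$

Let $\sum'$ denote a sum over $\beta(k)$ in which the term $l=k$ has weight $\frac12$. Then (11) holds with $\sum'$ on the left if $(Ua)_k$ is replaced by $\frac12[(Ua)_k+(Ua)_{\pi(k)}]$.

Put $J:=I^\Sigma$, $A:=|I|^\Sigma$, $E:=ZI$ and $\tau:=W|I|$. Then $|J_k|\le A_k$ and $\tau_j=\sum_{k\in\mathcal L_j}|z_k|A_k\le D$.

*Step 1: the nonlinear term.* We have $V_{\pi(k)}=V_k-z_kJ_k$. The power balance of the subtree at $k$ is

$$V_k\overline{J_k}=s_k^\Sigma-\sum_{l\in\beta(k)\setminus\{k\}}z_l|J_l|^2.$$

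Expanding $|V_{\pi(k)}|^2$ and summing along paths gives

$$\Phi(q)=Xq+\operatorname{Re}(Z\overline{\tilde s})-h(q),\qquad h_j=\sum_{k\in\mathcal L_j}\ {\sum_{l\in\beta(k)}}'\operatorname{Re}(\overline{z_k}z_l)\,|J_l|^2. \tag{12}$$

*Step 2: proof of (a).* We have $0\le\operatorname{Re}(\overline{z_k}z_l)\le|z_k||z_l|$. Apply the primed form of (11) with $U=W$ and $a=b=|I|$. This gives

$$0\le h_j\le\sum_{k\in\mathcal L_j}(\tau_k-\tau_{\pi(k)})\Big(D-\frac{\tau_k+\tau_{\pi(k)}}2\Big)=D\tau_j-\frac{\tau_j^2}2\le\frac{D^2}2 .$$

So $\Phi$ is $(0,D^2/2)$-close to $X$, and Lemma 2 proves (a).

*Step 3: a product estimate.* Define the norm $N(a):=\max(\|Za\|,\|\overline Za\|)$ on $\mathbb C^n$. With $\circ$ the entrywise product, we claim that

$$N(a\circ\overline E)\le4D\,N(a). \tag{13}$$

The left side of (11) is symmetric in $a$ and $b$. Using this with weights $\overline z$ and $b=\overline I$ gives

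$$\sum_{m\in\beta(k)}a_m\overline{E_m}=a_k^\Sigma\overline{E_k}+\sum_{m\in\beta(k)}\overline{I_m}\big[(\overline Za)_m-(\overline Za)_k\big].$$

Let $U$ be $Z$ or $\overline Z$, with weights $u$. Multiplying this identity by $u_k$ and summing over $k\in\mathcal L_j$ gives entry $j$ of $U(a\circ\overline E)$.

The second terms contribute at most $2N(a)\sum_{k\in\mathcal L_j}|z_k|A_k\le2DN(a)$ in modulus. Since $E_k=\sum_{l\in\mathcal L_k}z_lJ_l$, the first terms sum to

$$\sum_{l\in\mathcal L_j}\overline{z_lJ_l}\,\big[(Ua)_j-(Ua)_{\pi(l)}\big].$$

This also has modulus at most $2DN(a)$, which proves (13).

*Step 4: proof of (b).* Take two dispatches $q$ and $q'$, and mark the quantities of the second by primes. Put $d:=q-q'$ and $a:=I-I'$. Equation (10) gives $I=\overline s-I\circ\overline E$, so

$$a=-\jmath d-a\circ\overline E-I'\circ\overline{Za}.$$

Since $d$ is real, $N(d)=\|Zd\|\le\zeta\|Xd\|$. The last term has $N$-norm at most $DN(a)$, because $\|W|I'|\|\le D$. With (13) we obtain

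$$N(a)\le\frac{\zeta\|Xd\|}{1-5D}.$$

Next put $b:=\overline{I+I'}$, so that $|J_l|^2-|J_l'|^2=\operatorname{Re}(a_l^\Sigma b_l^\Sigma)$. Write $\operatorname{Re}(\overline{z_k}z_l)=\frac12(\overline{z_k}z_l+z_k\overline{z_l})$, and apply the primed form of (11) with $U=Z$ and with $U=\overline Z$. The inner sum in (12) then changes by at most $2N(a)|z_k|(A_k+A_k')$. Summing over $\mathcal L_j$,

$$\|h(q)-h(q')\|\le4DN(a)\le\nu\|Xd\|.$$

So $\Phi$ is $(\nu,0)$-close to $X$. The hypothesis of (b) is equivalent to $\nu<1$ with $5D<1$, and Lemma 2 applies. ∎

In particular, the equilibrium of the integral rule with $\delta=0$ is within a factor $2+O(\zeta D)$ of the AC optimum. Both bounds depend on the network only through $D$ and $\zeta$. They concern equilibria, and we make no claim here about AC transients.

### B. Three-Phase Networks

Consider a radial three-phase network with wye-connected injections and balanced substation phasors $\alpha=(1,e^{-2\pi\jmath/3},e^{2\pi\jmath/3})$. Each line has a symmetric impedance matrix $z_k$ with positive definite imaginary part.

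Index all vectors by *nodes*, that is, bus–phase pairs, and divide each voltage by its substation phasor. Then (10) holds, with $Z$ the block path matrix of $\operatorname{diag}(\overline\alpha)z_k\operatorname{diag}(\alpha)$. Let $W$ be the block path matrix of the entrywise moduli of the $z_k$. Under Assumption 1, $\Phi$ is defined as before.

The linearized model is (1) with $X=\operatorname{Im}Z$ [4]. The rotated resistances contribute only an antisymmetric part to $X$. The rotated reactances contribute the real part of a Hermitian positive definite matrix. So $X+X^\top$ is positive definite, and all principal minors of $X$ are positive.

Let $X_0$ be obtained from $X$ by deleting the mutual impedances. It is the inverse grounded Laplacian of three trees joined at the substation. Define

$$\nu_3:=\|XX_0^{-1}-\mathrm{Id}\|.$$

**Theorem 7.** *Suppose Assumption 1 holds, $\nu_3<1$, and all characteristics saturate within $\theta$. Then every equilibrium of the exact unbalanced model satisfies*

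$$\|\hat e\|\le\frac{2\,\mathrm{OPT}+(1+\nu_3)\theta+5D^2}{1-\nu_3}.$$

*In the linearized model the same bound holds without the term $5D^2$.*

*Proof.* We have $\Phi=\operatorname{Re}E+|E|^2/2$ and $E=Z\overline s-Z(I\circ\overline E)$, with $\|E\|\le D$. So every entry of $\Phi-\operatorname{Re}(Z\overline s)$ lies in $[-D^2,3D^2/2]$. Also, $\operatorname{Re}(Z\overline s)$ equals $Xq$ plus a constant. Hence $\Phi$ is $(\nu_3,5D^2/2)$-close to $X_0$, and the linear model is $(\nu_3,0)$-close. Apply Lemma 2. ∎

Suppose all lines share one transposed configuration, with self impedance $r_s+\jmath x_s$ and mutual impedance $r_m+\jmath x_m$ per unit length. The off-diagonal entries of each block of $X$ are then proportional to $-x_m/2\pm\sqrt3\,r_m/2$. Hence

$$\nu_3=\max(|x_m|,\sqrt3\,|r_m|)/x_s,$$

whatever the size and shape of the tree.

Some restriction on the coupling is necessary. To show this, we compute the worst-case ratio for a general linear model. For $n\ge2$ nodes, define

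$$\Lambda(X):=\max_{S}\ \max_{j\notin S}\ \big\|X_{jS}X_{SS}^{-1}\big\|_1,$$

where $S$ ranges over nonempty proper sets of nodes and $\|\cdot\|_1$ sums the absolute entries of the row. This is a Lebesgue constant in the sense of interpolation theory.

**Theorem 8.** *Let $X$ in (1) be any real matrix whose principal minors are positive.*

*(a) For all $\Omega$ and $\tilde e$, every equilibrium of (3) with $\delta=0$ satisfies $\|\hat e\|\le(1+\Lambda(X))\,\mathrm{OPT}(\tilde e)$.*

*(b) For every $\varepsilon>0$, there are inverter locations and ratings with the following property. For any controller for the group of inverter nodes, some constant disturbance with $\mathrm{OPT}\le\varepsilon$ gives $\limsup_t\|e(t)\|\ge(1+\Lambda(X))\varepsilon$.*

*Proof.* (a) We use a determinant expansion known from weighted least squares [21]. Let $q^\circ$ be optimal and put $d:=\hat q-q^\circ$. Since $\hat q_i$ minimizes $\hat e_iu$ over $\Omega_i$, we have $d_i\hat e_i\le0$. So there are $a_i,b_i\ge0$, not both zero, with $a_id_i+b_i\hat e_i=0$.

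Put $P:=\operatorname{diag}(a)+\operatorname{diag}(b)X$. Then $Pd=-\operatorname{diag}(b)e^\circ$. Expanding by rows,

$$\det P=\sum_Sw_S>0,\qquad w_S:=\det X_{SS}\prod_{i\in S}b_i\prod_{i\notin S}a_i\ge0,$$

where the sum is over all subsets and the empty determinant is $1$.

Since $\hat e_j=e_j^\circ+X_{j\cdot}d$, the Schur complement formula and the same expansion give

$$\hat e_j\det P=\det\begin{bmatrix}P&\operatorname{diag}(b)e^\circ\\X_{j\cdot}&e_j^\circ\end{bmatrix}=\sum_Sw_S\big(e_j^\circ-X_{jS}X_{SS}^{-1}e_S^\circ\big).$$

Each bracket vanishes if $j\in S$, and otherwise has modulus at most $(1+\Lambda)\|e^\circ\|$. So $\hat e_j$ is a convex combination of numbers obeying the claimed bound.

(b) Take $S$ and $j$ attaining $\Lambda$. Let $u_j=\varepsilon$, let $u_S=-\varepsilon\operatorname{sign}(X_{jS}X_{SS}^{-1})^\top$, and let $u$ vanish elsewhere. Place inverters on $S$ only, rated to produce $\pm X_{SS}^{-1}u_S$.

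Put $\tilde e:=u-X_{\cdot S}X_{SS}^{-1}u_S$. For the disturbances $\pm\tilde e$ the profiles $\pm u$ are achievable, so $\mathrm{OPT}\le\varepsilon$. Since $\tilde e_S=0$, the controller acts identically in both cases. Since $\tilde e_j=(1+\Lambda)\varepsilon$, the two values of $e_j(t)$ always differ by $2(1+\Lambda)\varepsilon$. ∎

**Corollary 3.** *Consider a three-phase path of $n$ transposed lines with equal self reactance and no mutual resistance. Suppose $m_k:=x_m/(2x_s)$ alternates along the path between two values $m\neq m'$ in $(0,\frac12)$. Then $\Lambda(X)\ge(n-1)|m-m'|$.*

*Proof.* Let $S$ be phase $a$ of all buses, and let $j$ be phase $b$ of bus $n$. If $q$ is supported on $S$ and $y=Xq$, then

$$y_n^b=-\sum_{k=1}^n m_k(y_k^a-y_{k-1}^a).$$

For $k<n$, the coefficient of $y_k^a$ is $m_{k+1}-m_k$. These coefficients are entries of $X_{jS}X_{SS}^{-1}$. ∎

## VI. Numerical Examples

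Consider the path $0$–$1$–$2$ with both reactances equal to $0.1$ p.u. Let $\Omega_1=[-0.5,0.5]$, $\Omega_2=[-0.1,0.1]$ and $\tilde e=(0.035,0.095)$. Every dispatch has $e_2-e_1=0.06+0.1q_2\ge0.05$, so $\mathrm{OPT}\ge0.025$. The following values are exact for model (1).

| Control | $q$ | $e$ | $\Vert e\Vert/\mathrm{OPT}$ | Total reactive power |
|---|---|---|---|---|
| Centralized optimum | $(-0.5,\,-0.1)$ | $(-0.025,\,0.025)$ | 1 | 0.60 |
| Rule (3), $\delta=0$ | $(-0.25,\,-0.1)$ | $(0,\,0.05)$ | 2 | 0.35 |
| Rule (3), $\delta=0.025$ | $(0,\,-0.1)$ | $(0.025,\,0.075)$ | 3 | 0.10 |

Both factors are attained. The dispatcher pulls bus 1 below nominal to help the saturated inverter at bus 2, which the local rule never does.

For the AC model, a loading of $\|Ws^{\max}\|=0.09$ gives $D=0.1$. If some dispatch holds $\|e\|\le0.02$, Theorem 6(a) shows that every equilibrium of the integral rule with $\delta=0$ has $\|\hat e\|\le0.05$.

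For a uniform three-phase feeder with $x_m=0.4x_s$ and $0\le r_m\le x_m/\sqrt3$, Theorem 7 bounds the ratio in the linear model by $10/3$.

## VII. Conclusion

In the linearized single-phase model, giving up communication costs a factor of two in voltage deviation. If the controller must also be as economical with reactive power as a dispatcher, the factor is three. Existing local rules attain both factors, and neither can be improved within the controller classes of Section IV. The factor two persists under the exact AC equations, up to corrections that vanish with the loading. In three-phase networks the ratio is governed by the coupling between phases and can be unbounded when that coupling varies along the feeder. Guarantees for AC transients and for joint control of real and reactive power are not covered here.
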